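\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\sc Example}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE A short proof of narrow zero-free regions for Rankin-Selberg $L$-functions and of effective multiplicity one\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We reprove Brumley's inverse polynomial lower bound for Rankin-Selberg $L$-functions on the line $\re(s)=1$. The proof rests on one elementary fact: a Dirichlet series with non-negative coefficients and a trivial zero cannot be close to an entire function of moderate size. The lower bound on the residue of $L(s,\pi\times\tilde\pi)$, the narrow zero-free region and effective multiplicity one each follow in a few lines. All bounds are effective and uniform in the number field.
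\end{abstract}

\bigskip

Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of $\GL_n$ and $\GL_{n'}$ over a number field $F$. By a theorem of Shahidi [Sh], $L(s,\pi\times\pi')$ has no zero on $\re(s)=1$. By strong multiplicity one [J-S], $\pi$ is determined by almost all of its local components. Brumley [Br1], improving on Moreno [Mo], made both statements effective with polynomial dependence on the analytic conductors.

His argument has four stages. An identity for Schur polynomials shows that certain coefficients of an auxiliary series $D(s)$ are at least $1$. The prime ideal theorem then bounds a smoothed sum of the coefficients from below. Mellin inversion and a shift of contour turn this into a lower bound for the polar part of $D$. Finally the polar part is computed in terms of $L$-values and their derivatives. As is pointed out in [Br1], if the size of the exponent is of no concern, the first two stages can be avoided by the approach of Carletti, Monti Bragadin and Perelli [C-MB-P] to the polar part.

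Later work has been directed at the exponents. They are made explicit in [Br2], and Zhang [Z] improves the one in $t$, starting from the same bound on the polar part. Wang [W] and Liu and Wang [L-W] sharpen the multiplicity one theorem, keeping the Schur polynomials, the prime ideal theorem and the contour shift. Harcos and Thorner [H-T1], [H-T2] obtain much wider zero-free regions, which are either ineffective or allow an exceptional zero. The ineffective bound of Thorner [T], for fixed $\pi'$, takes Brumley's theorem as an input. The purpose of this paper is to give a proof that needs none of the four stages.

Central characters are always normalized to be trivial on the diagonally embedded positive reals. We write $n_F=[F:\mathbb Q]$, and $Aut_n(\leq Q)$ for the set of $\pi$ on $\GL_n$ of analytic conductor at most $Q$. The main result is the following.

\bigskip

{\sc Theorem \ref{main}.} {\it There is an effective $A=A(n,n')>0$ such that
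\[
|L(1+it,\pi\times\pi')|\geq \big(Q(1+|t|)^{n_F}\big)^{-A}
\]
for all $\pi\in Aut_n(\leq Q)$, $\pi'\in Aut_{n'}(\leq Q)$ and $t\in\R$, with $t\neq0$ in the case $\pi'=\tilde\pi$.}

\bigskip

This contains [Br1, Theorem 5], where $\pi'\neq\tilde\pi$ and the field is fixed. (The degree $n_F$ enters the power of $1+|t|$ there as well.) The zero-free region is Corollary \ref{zfr}.

The idea is as follows. The series $D$ is a product $f_1f_2f_3f_4$ of four $L$-functions. It has non-negative coefficients and a trivial zero at $s=-2$. If $\lambda$ is the $L$-value to be bounded, then
\[
E=(f_1-\lambda)(f_2-\bar\lambda)(f_3-\lambda)(f_4-\bar\lambda)
\]
is entire. Were $\lambda$ very small, $E$ would be very close to $D$. Its expansion in powers of $4-s$ would then have nearly non-negative coefficients, the first of them nearly $1$ or more, and so could not sum to nearly $0$ at $s=-2$. Cauchy's inequality on two fixed circles makes this precise (Lemma \ref{landau}). There is no integral to shift, no parameter to optimize and no Laurent expansion to compute.

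Several ingredients are borrowed. The product $D$ is that of [Mo] and [Br1], and for $\zeta(s)$ it goes back to Ingham [I]. Setting Landau's lemma against a trivial zero is a familiar route to mere non-vanishing; see for instance Loeffler and Stoll [L-S]. Playing the positivity of Taylor coefficients against Cauchy's inequality is Estermann's device [E] in his proof of Siegel's theorem. That positivity and the first coefficient suffice for a polynomial bound is the result of [C-MB-P], which we know through its description in [Br1]. What we have not found elsewhere is the function $E$, the form of Lemma \ref{landau} that exploits it, and the deduction of the next theorem from the three circles theorem.

\bigskip

{\sc Theorem \ref{mult}.} {\it There is an effective $B=B(n)>0$ with the following property. Let $\pi,\pi'\in Aut_n(\leq Q)$ and let $S$ be any finite set of prime ideals. If $\pi_\p\simeq\pi'_\p$ whenever $\p\notin S$ and $\N\p\leq(2^{|S|}Q)^B$, then $\pi=\pi'$.}

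\bigskip

For $|S|\ll\log Q$, and in particular for the set of ramified primes, this is [Br1, Theorem 7]. As in those two theorems of [Br1], the exponents $A$ and $B$ are left unspecified. The values our proof gives are large. We do not recover the numerical exponents of [Br2], [Z] and [L-W], or that of the intermediate estimate [Br1, Theorem 3], which we bypass.

\section{\rm Preliminaries on $L$-functions}

We list the standard facts that will be used. They are collected, with references, in [H-T1, \S3] and [H-T2, \S2]. Every implied constant in this paper is effective and depends only on $n$ and $n'$.

\bigskip

{\it Conductors.} Let $D_F$ be the absolute discriminant of $F$, let $\mathfrak q_\pi$ be the conductor of $\pi$, and let $\mu_\pi(v,j)$ be its archimedean parameters. As in [H-T1], the analytic conductor is
\[
\mathcal C(\pi)=\mathcal C(\tilde\pi)=D_F^n\,\N\mathfrak q_\pi\prod_{v\mid\infty}\prod_{j=1}^n(3+|\mu_\pi(v,j)|)^{[F_v:\R]}.
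\]
It is at most $(3^{n_F}D_F)^n$ times the square of the conductor of [Br1], so our statements imply those in that normalization. From now on $\pi\in Aut_n(\leq Q)$, $\pi'\in Aut_{n'}(\leq Q)$, $t\in\R$, and
\[
H=Q(1+|t|)^{n_F}.
\]
Since $Q\geq3^{n_F}$, a factor $O(1)^{n_F}$ can always be absorbed into $Q^{O(1)}$. We denote by $S_0$ the set of primes at which $\pi$ or $\pi'$ ramifies, so that $2^{|S_0|}\leq\prod_{\p\in S_0}\N\p\leq Q^2$.

\bigskip

{\it Euler products.} Put $\theta=(\max(n,n')^2+1)^{-1}$. We have
\begin{equation}\label{euler}
L(s,\pi\times\pi')=\prod_\p\prod_{i=1}^n\prod_{j=1}^{n'}\big(1-\alpha_{ij}(\p)\N\p^{-s}\big)^{-1},\qquad|\alpha_{ij}(\p)|\leq\N\p^{1-2\theta},
\end{equation}
the bound coming from [L-R-S] and [M-S]. The Dirichlet coefficients are therefore majorized by those of $\zeta_F(s-1)^{nn'}$, and
\begin{equation}\label{abs}
\sum_\n|\lambda_{\pi\times\pi'}(\n)|\,\N\n^{-5/2}\leq\zeta(3/2)^{nn'n_F}\leq Q^{nn'}.
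\end{equation}
For a finite set $S$ of primes, $L^S$ denotes the product (\ref{euler}) over $\p\notin S$. It is $L$ times an entire function. For $\re(s)\geq1-\theta$ each factor $1-\alpha_{ij}(\p)\N\p^{-s}$ has modulus between $1-2^{-\theta}$ and $2$, so
\begin{equation}\label{remove}
e^{-O(|S|)}\leq\left|\frac{L^S(s,\pi\times\pi')}{L(s,\pi\times\pi')}\right|\leq e^{O(|S|)}\qquad(\re(s)\geq1-\theta).
\end{equation}

\bigskip

{\it Positivity.} Call a Dirichlet series {\it positive} if it converges for $\re(s)>2$, its coefficients are non-negative, and the first of them is $1$. For $\p\notin S_0$ the $\alpha_{ij}(\p)$ are the products $\alpha_\pi(\p,i)\alpha_{\pi'}(\p,j)$ of Satake parameters. These parameters have modulus at most $\N\p^{1/2}$, and those of $\tilde\pi$ are the conjugates of those of $\pi$. Writing $a_\pi(\p^k)=\sum_i\alpha_\pi(\p,i)^k$, we thus have for $\re(s)>2$
\begin{equation}\label{log}
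L^{S_0}(s,\pi\times\pi')=\exp\sum_{\p\notin S_0}\sum_{k\geq1}\frac{a_\pi(\p^k)a_{\pi'}(\p^k)}{k\,\N\p^{ks}},\qquad a_{\tilde\pi}(\p^k)=\overline{a_\pi(\p^k)}.
\end{equation}
Expanding the exponential shows that $L^{S_0}(s,\pi\times\tilde\pi)$ is positive.

\bigskip

{\it Functional equation.} Let $\kappa=1$ if $\pi'=\tilde\pi$ and $\kappa=0$ otherwise. Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and write each complex gamma factor as $\Gamma_{\mathbb C}(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. The completed $L$-function then takes the form
\[
\Lambda(s)=q^{s/2}L(s,\pi\times\pi')\prod_{j=1}^m\Gamma_\R(s+\mu_j),\qquad m=nn'n_F.
\]
The function $(s(1-s))^\kappa\Lambda(s)$ is entire of order $1$, and $|\Lambda(s)|=|\Lambda(1-\bar s)|$; see [J-PS-S], [Sh], [M-W], [G-S]. The bound of [B-H] and its archimedean analogue (see [H-T2, \S2.2]) give
\begin{equation}\label{cond}
q\prod_{j=1}^m(1+|\mu_j|)\leq Q^{O(1)}.
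\end{equation}

\bigskip

{\it The trivial zero.} At an archimedean place $v$, the local factor of $\pi\times\tilde\pi$ is that of $\phi\otimes\phi^\vee$, where $\phi$ is the Langlands parameter of $\pi_v$. The trivial representation is a direct summand of $\phi\otimes\phi^\vee$. So when $\kappa=1$ some $\mu_j$ is $0$, and the product of gamma factors has poles at $0$ and $-2$. Hence $(s-1)^\kappa L(s,\pi\times\pi')$ is in every case entire of finite order, and
\begin{equation}\label{trivial}
L^S(-2,\pi\times\tilde\pi)=0\qquad\text{for every finite }S.
\end{equation}

\bigskip

{\it Preconvex bound.} We need only the crudest form of this standard estimate, and include the proof for completeness.

\begin{lemma}\label{convex}
If $\prod_{\p\in S}\N\p\leq Q^2$ and $|s-it|\leq150$, then $|(s-1)^\kappa L^S(s,\pi\times\pi')|\leq H^{O(1)}$.
\end{lemma}

\begin{proof}
Here $|1-\alpha_{ij}(\p)\N\p^{-s}|\leq\N\p^{152}$, so we may take $S$ empty. Write $L(s)=L(s,\pi\times\pi')$ and $K=200$. On the line $\re(s)=\frac12-K$ we have $1-\bar s=s+2K$. The functional equation and $\Gamma_\R(s+2)=s\Gamma_\R(s)/2\pi$ give there
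\[
|L(s)|=q^K|L(s+2K)|\prod_{j=1}^m\prod_{k=0}^{K-1}\frac{|s+2k+\mu_j|}{2\pi},
\]
and $|s+2k+\mu_j|\leq(1+|\mu_j|)|s+2K|$. By (\ref{abs}) and (\ref{cond}), the function $(s-1)^\kappa L(s)(s+2K)^{-Km-1}$ is bounded by $Q^{O(1)}$ on this line, and by (\ref{abs}) also for $\re(s)\geq3$. The Phragm\'en-Lindel\"of principle gives the same bound in between. Finally $|s+2K|^{Km+1}\leq H^{O(1)}$ when $|s-it|\leq150$.
\end{proof}

\section{\rm A lower bound on the distance to an entire function}

By Landau's lemma, a positive Dirichlet series cannot extend to an entire function vanishing at $-2$. The following lemma says that it cannot even come close to one.

\begin{lemma}\label{landau}
Let $D$ be a positive Dirichlet series and $E$ an entire function. Suppose that
\[
|E-D|\leq\delta\ \text{ on }|s-4|=1,\qquad|E(-2)|\leq\delta,\qquad|E|\leq M\ \text{ on }|s-4|=144.
\]
Then $\delta\geq1/(M+4)$.
\end{lemma}

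\begin{proof}
Expand $D(s)=\sum d_k(4-s)^k$ and $E(s)=\sum e_k(4-s)^k$. If $D(s)=\sum b(\n)\N\n^{-s}$, then $d_k=\sum b(\n)\N\n^{-4}(\log\N\n)^k/k!$, so $d_k\geq0$ and $d_0\geq1$. Cauchy's inequality on the two circles gives $|e_k-d_k|\leq\delta$ and $|e_k|\leq144^{-k}M$. Therefore $\re e_0\geq1-\delta$, and for $k\geq1$
\[
\re e_k\geq-\min(\delta,144^{-k}M)\geq-12^{-k}\sqrt{\delta M}.
\]
It follows that
\[
\delta\geq\re E(-2)=\sum_{k\geq0}6^k\re e_k\geq1-\delta-\sqrt{\delta M}.
\]
We may assume $\delta\leq\frac12$, and then $\delta M\geq(1-2\delta)^2\geq1-4\delta$.
\end{proof}

The first application is to the residue. It is not needed for Theorem \ref{main}.

\begin{thm}\label{residue}
For $\pi\in Aut_n(\leq Q)$, the residue $R$ of $L(s,\pi\times\tilde\pi)$ at $s=1$ satisfies $|R|\geq Q^{-O(1)}$.
\end{thm}

\begin{proof}
Take $\pi'=\tilde\pi$, and let $r$ be the residue at $s=1$ of the positive series $D(s)=L^{S_0}(s,\pi\times\tilde\pi)$. The function
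\[
E(s)=D(s)-r\,\frac{s+2}{3(s-1)}
\]
is entire, and $E(-2)=0$ by (\ref{trivial}). Lemma \ref{convex} with $t=0$ bounds $r$, and $D$ on $|s-4|=144$, by $Q^{O(1)}$. So Lemma \ref{landau} applies with $\delta=2|r|$ and $M=Q^{O(1)}$, giving $|r|\geq Q^{-O(1)}$. By (\ref{remove}) the same holds for $R$.
\end{proof}

\begin{ex}
The proof of Theorem \ref{main} is already visible for a real primitive Dirichlet character $\chi$ of modulus $q>1$. Take
\[
D(s)=\zeta(s)L(s,\chi),\qquad E(s)=\zeta(s)\big(L(s,\chi)-L(1,\chi)\big).
\]
Then $D$ is positive, $E$ is entire and $E(-2)=0$. Lemma \ref{landau} with $\delta=\zeta(3)|L(1,\chi)|$ and $M=q^{O(1)}$ gives $|L(1,\chi)|\geq q^{-O(1)}$.
\end{ex}

\section{\rm Lower bounds on the line $\re(s)=1$}

\begin{thm}\label{main}
There is an effective $A=A(n,n')>0$ such that
\[
|L(1+it,\pi\times\pi')|\geq \big(Q(1+|t|)^{n_F}\big)^{-A}
\]
for all $\pi\in Aut_n(\leq Q)$, $\pi'\in Aut_{n'}(\leq Q)$ and $t\in\R$, with $t\neq0$ in the case $\pi'=\tilde\pi$.
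\end{thm}

\begin{proof}
Set
\begin{align*}
f_1(s)&=L^{S_0}(s,\pi\times\tilde\pi),&f_3(s)&=L^{S_0}(s+it,\pi\times\pi'),\\
f_2(s)&=L^{S_0}(s,\pi'\times\tilde\pi'),&f_4(s)&=L^{S_0}(s-it,\tilde\pi\times\tilde\pi'),
\end{align*}
and $\lambda=f_3(1)$. Since $f_4(s)=\overline{f_3(\bar s)}$, we have $f_4(1)=\bar\lambda$. By (\ref{remove}) it is enough to prove $|\lambda|\geq H^{-O(1)}$, and we may assume $|\lambda|\leq1$. Put
\[
D=f_1f_2f_3f_4,\qquad E=(f_1-\lambda)(f_2-\bar\lambda)(f_3-\lambda)(f_4-\bar\lambda).
\]
Then $D(-2)=0$ by (\ref{trivial}), and $D$ is positive, since by (\ref{log})
\[
D(s)=\exp\sum_{\p\notin S_0}\sum_{k\geq1}\frac{\big|a_\pi(\p^k)\N\p^{-ikt}+\overline{a_{\pi'}(\p^k)}\big|^2}{k\,\N\p^{ks}}.
\]

The function $E$ is entire. Indeed, at $s=1$ its first two factors have at most simple poles, and its last two vanish. There are no other poles unless $\pi'=\tilde\pi$. In that case $t\neq0$, and the simple poles of $f_4$ at $1+it$ and of $f_3$ at $1-it$ are cancelled because $f_1(1+it)=\lambda$ and $f_2(1-it)=\bar\lambda$.

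Let $\Omega$ be the set of $s$ with $|s|\leq150$ at distance at least $1$ from each of $1$ and $1\pm it$. On $\Omega$ we have $|f_j|\leq H^{O(1)}$ by Lemma \ref{convex}. Multiplying out $E$, we get
\[
|E|\leq H^{O(1)}\qquad\text{and}\qquad|E-D|\leq|\lambda|H^{O(1)}\qquad\text{on }\Omega.
\]
Now $\Omega$ contains $-2$ and the circle $|s-4|=1$. As $1\pm it$ are equidistant from $4$, it also contains one of the circles $|s-4|=144$ and $|s-4|=146$, and by the maximum principle $|E|\leq H^{O(1)}$ on the first of these in either case. Thus Lemma \ref{landau} applies with $\delta=|\lambda|H^{O(1)}$ and $M=H^{O(1)}$. It gives $|\lambda|\geq H^{-O(1)}$.
\end{proof}

The passage to a zero-free region is the usual one. The case $\pi'=\tilde\pi$ is included.

\begin{cor}\label{zfr}
There is an effective $A'=A'(n,n')>0$ such that, for all $\pi\in Aut_n(\leq Q)$, $\pi'\in Aut_{n'}(\leq Q)$ and $t\in\R$,
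\[
L(\sigma+it,\pi\times\pi')\neq0\qquad\text{when}\qquad1-\big(Q(1+|t|)^{n_F}\big)^{-A'}\leq\sigma\leq1.
\]
\end{cor}

\begin{proof}
Let $g(s)=(s-1)^\kappa L(s,\pi\times\pi')$. By Lemma \ref{convex} and Cauchy's inequality, $|g'(s)|\leq H^{O(1)}$ for $|s-1-it|\leq1$. It therefore suffices to show that $|g(1+it)|\geq H^{-O(1)}$. For $\kappa=0$ this is Theorem \ref{main}. For $\kappa=1$ we have $g(1)=R$, so Theorem \ref{residue} and the bound on $g'$ give it for $|t|\leq Q^{-C}$, with $C=C(n)$ large enough. Theorem \ref{main} gives it for $|t|>Q^{-C}$.
\end{proof}

\section{\rm Effective multiplicity one}

\begin{thm}\label{mult}
There is an effective $B=B(n)>0$ with the following property. Let $\pi,\pi'\in Aut_n(\leq Q)$ and let $S$ be any finite set of prime ideals. If $\pi_\p\simeq\pi'_\p$ whenever $\p\notin S$ and $\N\p\leq(2^{|S|}Q)^B$, then $\pi=\pi'$.
\end{thm}

\begin{proof}
Put $X=2^{|S|}Q$ and $T=S\cup S_0$, so that $2^{|T|}\leq X^2$. Suppose $\pi\neq\pi'$, and let $M(\rho)$ be the maximum modulus on $|s-4|=\rho$ of the entire function
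\[
G(s)=(s-1)\big(L^T(s,\pi\times\tilde\pi)-L^T(s,\pi\times\tilde\pi')\big).
\]
The second $L$-function has no pole, so $G(1)$ is the residue of the first. Theorem \ref{residue} and Lemma \ref{convex}, each combined with (\ref{remove}), give
\[
M(3)\geq|G(1)|\geq X^{-O(1)},\qquad M(3+\theta)\leq X^{O(1)}.
\]
By Hadamard's three circles theorem, $M(3)\leq M(1)^\eta M(3+\theta)^{1-\eta}$, where $\eta=1-\log3/\log(3+\theta)$ lies in $(0,1)$ and depends only on $n$. Hence
\begin{equation}\label{apart}
M(1)\geq X^{-O(1)}.
\end{equation}
On the other hand, the hypothesis says that the two Dirichlet series have the same coefficients for $\N\n\leq X^B$. Since $\re(s)\geq3$ on $|s-4|=1$, (\ref{abs}) gives $M(1)\leq8Q^{n^2}X^{-B/2}$. This contradicts (\ref{apart}) once $B$ is large in terms of $n$.
\end{proof}

The inequality (\ref{apart}) used only that $\pi\neq\pi'$. Distinct representations are thus a definite distance apart, and as in [Br1] this has the following consequence.

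\begin{cor}
For each $F$, $n$ and $Q$, there are only finitely many $\pi$ in $Aut_n(\leq Q)$.
\end{cor}

\begin{proof}
Let $S$ be the set of primes of norm at most $Q$; outside it every such $\pi$ is unramified. If there were infinitely many $\pi$, a diagonal argument would give distinct $\pi_1,\pi_2,\ldots$ whose Satake parameters converge at each $\p\notin S$. By dominated convergence, with majorant $\zeta_F(s-1)^{n^2}$, the difference $L^S(s,\pi_k\times\tilde\pi_k)-L^S(s,\pi_k\times\tilde\pi_{k+1})$ would tend to $0$ uniformly on $\re(s)\geq3$. This contradicts (\ref{apart}).
\end{proof}

\begin{center}
{\sc References}
\end{center}

{\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

[Br1] F. Brumley. Effective multiplicity one on $\GL_n$ and narrow zero-free regions for Rankin-Selberg $L$-functions. {\it Amer. J. Math.} {\bf 128} (2006), 1455--1474. arXiv:math/0306052.

[Br2] F. Brumley. Appendix to E. Lapid, On the Harish-Chandra Schwartz space of $G(F)\backslash G(\mathbb A)$. {\it Automorphic representations and $L$-functions}, Tata Inst. Fund. Res., Mumbai, 2013, 335--377.

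[B-H] C.J. Bushnell and G. Henniart. An upper bound on conductors for pairs. {\it J. Number Theory} {\bf 65} (1997), 183--196.

[C-MB-P] E. Carletti, G. Monti Bragadin and A. Perelli. On general $L$-functions. {\it Acta Arith.} {\bf 66} (1994), 147--179.

[E] T. Estermann. On Dirichlet's $L$ functions. {\it J. London Math. Soc.} {\bf 23} (1948), 275--279.

[G-S] S. Gelbart and F. Shahidi. Boundedness of automorphic $L$-functions in vertical strips. {\it J. Amer. Math. Soc.} {\bf 14} (2001), 79--107.

[H-T1] G. Harcos and J. Thorner. A new zero-free region for Rankin-Selberg $L$-functions. arXiv:2303.16889.

[H-T2] G. Harcos and J. Thorner. Tatuzawa's theorem for Rankin-Selberg $L$-functions. arXiv:2508.10844.

[I] A.E. Ingham. Note on Riemann's $\zeta$-function and Dirichlet's $L$-functions. {\it J. London Math. Soc.} {\bf 5} (1930), 107--112.

[J-PS-S] H. Jacquet, I.I. Piatetski-Shapiro and J.A. Shalika. Rankin-Selberg convolutions. {\it Amer. J. Math.} {\bf 105} (1983), 367--464.

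[J-S] H. Jacquet and J.A. Shalika. On Euler products and the classification of automorphic representations I, II. {\it Amer. J. Math.} {\bf 103} (1981), 499--558, 777--815.

[L-R-S] W. Luo, Z. Rudnick and P. Sarnak. On the generalized Ramanujan conjecture for $\GL(n)$. {\it Proc. Sympos. Pure Math.} {\bf 66}, Part 2 (1999), 301--310.

[L-S] D. Loeffler and M. Stoll. Formalizing zeta and $L$-functions in Lean. arXiv:2503.00959.

[L-W] J. Liu and Y. Wang. A theorem on analytic strong multiplicity one. arXiv:0812.1969.

[M-S] W. M\"uller and B. Speh. Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$. {\it Geom. Funct. Anal.} {\bf 14} (2004), 58--93.

[M-W] C. M\oe glin and J.-L. Waldspurger. Le spectre r\'esiduel de $\GL(n)$. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 22} (1989), 605--674.

[Mo] C. Moreno. Analytic proof of the strong multiplicity one theorem. {\it Amer. J. Math.} {\bf 107} (1985), 163--206.

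[Sh] F. Shahidi. On certain $L$-functions. {\it Amer. J. Math.} {\bf 103} (1981), 297--355.

[T] J. Thorner. Power sums and Siegel-type zero-free regions for $L$-functions. arXiv:2608.12257.

[W] Y. Wang. The analytic strong multiplicity one theorem for $\GL_m(\mathbb A_K)$. arXiv:math/0611368.

[Z] Q. Zhang. Lower bounds for Rankin-Selberg $L$-functions on the edge of the critical strip. arXiv:2211.05747.

}

\end{document}
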